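\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title[Poisson statistics at large temperature]{A short proof of Poisson statistics for $\beta$-ensembles at large temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ real particles with joint density proportional to
$$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\,\e^{-\frac{\alpha}{2}\sum_i\lambda_i^2}$$
when $N\beta$ has a finite limit. Benaych-Georges and P\'ech\'e proved that, near any real number, the rescaled particles converge to a Poisson point process with an explicit intensity. We give a short, self-contained proof based on the law of one particle given the others. It uses no correlation functions, matrix model or large deviations, and it gives convergence in total variation on bounded intervals.
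\end{abstract}

\maketitle

\section{Introduction}

The $\beta$-ensemble with potential $V$ is the probability measure on $\R^N$ with density proportional to
$$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\,\e^{-\sum_i V(\lambda_i)}.$$
It describes charges on a line that repel each other logarithmically at inverse temperature $\beta$. For quadratic $V$, it is the eigenvalue distribution of the classical Gaussian matrices when $\beta=1,2,4$ (see \cite{AGZ}), and of a tridiagonal matrix for every $\beta>0$ \cite{DE}. When $\beta$ is fixed, the repulsion survives at the microscopic scale. The limits are then the Sine$_\beta$ process in the bulk \cite{VV} and the spectrum of the stochastic Airy operator at the edge \cite{RRV}.

The picture changes when $N\beta$ has a finite limit. The semicircle law is replaced by a measure with unbounded support \cite{ABG,DS}, and Benaych-Georges and P\'ech\'e \cite{BGP} proved that the local statistics are Poisson. Nakano and Trinh found a second proof, through Anderson localization for the tridiagonal matrix \cite{NT18}. They later treated general potentials \cite{NT20}, and Lambert \cite{Lam} treated general interactions.

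The proofs in \cite{BGP,NT20,Lam} share one plan: show that the $k$-point correlation function converges for each $k$, with a bound of the form $C^k$. This calls for exponential moment estimates and for a truncation of the logarithm. It also needs the global limit as an input, which comes from the tridiagonal model in \cite{BGP} and from a large deviation principle in \cite{NT20,Lam}.

Our purpose is to prove the theorem of \cite{BGP}, together with the global limit, without these steps. We work with the conditional density $p_N$ of one particle given all the others, and make three observations.
\begin{itemize}
\item Whatever the positions of the other particles, $p_N$ lies below a fixed Gaussian function $w$. This is the only a priori estimate that we need.
\item Consequently the law of large numbers, which for polynomials is an integration by parts, extends by density to all of $L^1(w)$. This space contains the logarithm, so $p_N$ has a deterministic limit.
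\item Near a given point, the particles can then be replaced one at a time by independent ones.
\end{itemize}
Besides textbook analysis, we quote only Mehta's integral, which serves to evaluate the constant in the intensity. The regime $N\beta\to\infty$, for which \cite{BGP} contains a partial result, is not considered here.

Each ingredient has precedents. The inequalities behind our bound on $p_N$ are those used for the averaged density in \cite{NT20,Lam}. The difference is that we apply them before averaging, so that the factor whose moments are estimated there cancels. Bounds on conditional densities have been used for Coulomb gases by Thoma \cite{Tho} and by Becker and Menegaki \cite{BM}. The integration by parts is the usual loop equation, see \cite{Joh} and, for the present regime, \cite{FM}. The last step is Lindeberg's replacement method. It gives a version for point processes of the Poisson approximation of Freedman \cite{Fre} and Serfling \cite{Ser}, and similar bounds are known from Stein's method \cite{BB,SS}.

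\medskip
\noindent\textbf{Notation.} We write $\langle\mu,f\rangle=\int f\,\ud\mu$ and $\partial_i=\partial/\partial\lambda_i$. The total variation distance between the laws of $X$ and $Y$ is $\dtv(X,Y)=\sup_A|\mathbb P(X\in A)-\mathbb P(Y\in A)|$. The length of an interval $K$ is $|K|$, and $\xi|_K$ is the restriction to $K$ of a point process $\xi$. Limits are taken as $N\to\infty$.

\section{Statement of results}

\subsection{The model}
Given $\alpha,\beta>0$, let $(\lambda_1,\ldots,\lambda_N)$ be a random vector with density
\begin{equation}\label{model}
\rho_N(\lambda):=\frac1{Z_N(\alpha,\beta)}\prod_{1\le i<j\le N}|\lambda_i-\lambda_j|^\beta\,\e^{-\frac\alpha2\sum_{i=1}^N\lambda_i^2},
\end{equation}
where $Z_N(\alpha,\beta)$ makes the total mass one. Its empirical measure is $L_N:=\frac1N\sum_i\delta_{\lambda_i}$. As in \cite{BGP}, the parameters depend on $N$ and satisfy
\begin{equation}\label{regime}
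N\beta\longrightarrow2\gamma\in[0,\infty),\qquad \frac{\alpha}{1+N\beta/2}\longrightarrow1 .
\end{equation}
Thus $\beta\to0$ and $\alpha\to\gamma+1$. Discarding finitely many values of $N$, we may assume that
\begin{equation}\label{range}
N\ge2,\qquad N\beta\le2\gamma+1,\qquad \tfrac34\le\alpha\le\gamma+2.
\end{equation}

\subsection{Global and local limits}

\begin{proposition}[Global regime]\label{global}
Assume \eqref{regime}. There is a probability measure $\mu_\gamma$, which depends only on $\gamma$ and has a density bounded by a multiple of $\e^{-x^2/4}$, such that
$$\E\,\big|\langle L_N,f\rangle-\langle\mu_\gamma,f\rangle\big|\longrightarrow0$$
for every Borel function $f$ with $\int|f(x)|\e^{-x^2/4}\ud x<\infty$.
\end{proposition}

In particular $L_N\to\mu_\gamma$ weakly in probability, so $\mu_\gamma$ is the measure that bears this name in \cite{BGP}. For $x\in\R$, set
\begin{equation}\label{theta}
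\theta(x):=\frac{(\gamma+1)^{\gamma+\frac12}}{\sqrt{2\pi}\,\Gamma(\gamma+1)}\exp\Big\{-\frac{\gamma+1}2x^2+2\gamma\int\log|x-y|\,\ud\mu_\gamma(y)\Big\}.
\end{equation}

\begin{theorem}[Poisson limit]\label{main}
Assume \eqref{regime} and let $E\in\R$. Then
$$\xi_N:=\sum_{i=1}^N\delta_{N(\lambda_i-E)}$$
converges in distribution to a Poisson point process $\Pi$ on $\R$ with intensity $\theta(E)\,\ud t$. Moreover, $\dtv(\xi_N|_K,\Pi|_K)\to0$ for every bounded interval $K$.
\end{theorem}

\begin{remark}\label{density}
The first assertion is the theorem of \cite{BGP}. The proof also shows that $\theta$ is the density of $\mu_\gamma$, a fact left open in \cite{BGP} and established in \cite{NT18}.
\end{remark}

\section{Proof of Proposition \ref{global}}

\subsection{Upper bound on the conditional density}
By \eqref{model}, the conditional density of $\lambda_1$ given $\lambda_2,\ldots,\lambda_N$ is
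$$p_N(x):=\frac{q_N(x)}{I_N},\qquad\text{where}\quad q_N(x):=\e^{-\frac\alpha2x^2}\prod_{j=2}^N|x-\lambda_j|^\beta,\quad I_N:=\int_\R q_N(x)\,\ud x .$$

\begin{lemma}\label{envelope}
There is a constant $C$, depending only on $\gamma$, such that for all $N$ and all $x,\lambda_2,\ldots,\lambda_N\in\R$,
$$1/I_N\le C\qquad\text{and}\qquad p_N(x)\le w(x):=C\e^{-x^2/4}.$$
\end{lemma}

\begin{proof}
For every real $y$,
$$\int_0^1\log|x-y|\,\ud x\ \ge\ \log(1+|y|)-4 .$$
Indeed, if $|y|\ge3$, then $|x-y|\ge(1+|y|)/2$ on $[0,1]$. If $|y|\le3$, the integral is at least $\int_{-1}^1\log|t|\,\ud t=-2$, which exceeds $\log4-4$.

Put $Q:=\prod_{j=2}^N(1+|\lambda_j|)^\beta\ge1$. Jensen's inequality on $[0,1]$ and the bound $|x-y|\le(1+|x|)(1+|y|)$ give, respectively,
$$I_N\ge\exp\int_0^1\log q_N(x)\,\ud x\ge\e^{-\alpha/6-4N\beta}\,Q,\qquad q_N(x)\le\e^{-\frac\alpha2x^2}(1+|x|)^{N\beta}\,Q .$$
The factor $Q$ cancels in $q_N/I_N$, and both claims follow from \eqref{range}.
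\end{proof}

Let $L^1(w)$ be the space with norm $\|f\|:=\int|f|\,w\,\ud x$. By the lemma and exchangeability, each $\lambda_i$ has a density bounded by $w$. Hence, by convexity,
\begin{equation}\label{bound}
\E\,|\langle L_N,f\rangle|^r\le\E\,|f(\lambda_1)|^r\le\big\||f|^r\big\|\qquad(r\ge1).
\end{equation}

\subsection{Polynomial test functions}
Let $M_k:=\langle L_N,x^k\rangle$. By \eqref{bound}, each $M_k$ is bounded in every $L^r$, $r<\infty$, uniformly in $N$. For $k\ge0$, put
$$D_k:=\alpha M_{k+1}-k\Big(1-\frac\beta2\Big)M_{k-1}-\frac{N\beta}2\sum_{l=0}^{k-1}M_lM_{k-1-l},$$
where the last two terms are absent if $k=0$. We have $\partial_i\log\rho_N=-\alpha\lambda_i+\beta\sum_{j:j\ne i}(\lambda_i-\lambda_j)^{-1}$ and
$$2\sum_{i\ne j}\frac{\lambda_i^k}{\lambda_i-\lambda_j}=\sum_{i\ne j}\frac{\lambda_i^k-\lambda_j^k}{\lambda_i-\lambda_j}=N^2\sum_{l=0}^{k-1}M_lM_{k-1-l}-kNM_{k-1}.$$
Therefore $\sum_i\partial_i(\lambda_i^k\rho_N)=-ND_k\,\rho_N$. We multiply by $D_k$ and integrate by parts. This is legitimate because, as $\beta>0$, $\rho_N$ is absolutely continuous in each variable and $|\lambda_i-\lambda_j|^{\beta-1}$ is locally integrable, while the Gaussian factor takes care of infinity. We get
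$$\E\,D_k^2=\frac1N\,\E\sum_{i=1}^N\lambda_i^k\,\partial_iD_k .$$
Since $\sum_i\lambda_i^k\partial_iM_l=lM_{k+l-1}$, the sum on the right is a polynomial of degree at most two in $M_0,\ldots,M_{2k}$, with bounded coefficients. Thus $\E\,D_k^2=O(1/N)$.

By induction on $k$, it follows that $M_k$ converges in probability to the number $m_k$ defined by
$$m_0=1,\qquad(\gamma+1)\,m_{k+1}=k\,m_{k-1}+\gamma\sum_{l=0}^{k-1}m_lm_{k-1-l}.$$
As $M_k$ is bounded in $L^2$, the convergence also holds in $L^1$.

\subsection{General test functions}
Let $\Lambda$ be the linear form on polynomials with $\Lambda(x^k)=m_k$. For each polynomial $P$, we have shown that $\langle L_N,P\rangle\to\Lambda(P)$ in $L^1$, so $|\Lambda(P)|\le\|P\|$ by \eqref{bound}. Polynomials are dense in $L^2(w)$ by the completeness of the Hermite polynomials, and hence in $L^1(w)$. So $\Lambda$ extends uniquely to a linear form on $L^1(w)$ of norm at most one. By \eqref{bound} again, for $f\in L^1(w)$ and any polynomial $P$,
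$$\limsup\,\E\,|\langle L_N,f\rangle-\Lambda(f)|\le2\|f-P\|,$$
so the left side is zero. In particular $\Lambda$ is positive, and $\Lambda(1)=1$. By $L^1$--$L^\infty$ duality, $\Lambda$ is integration against a probability measure $\mu_\gamma$ with density at most $w$. This measure is determined by the $m_k$, and hence by $\gamma$. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Convergence of the conditional density}
Define
$$q(x):=\exp\Big\{-\frac{\gamma+1}2x^2+2\gamma\int\log|x-y|\,\ud\mu_\gamma(y)\Big\},\qquad I:=\int_\R q(x)\,\ud x .$$
The function $q$ is positive and bounded by a multiple of $(1+|x|)^{2\gamma}\e^{-x^2/2}$, so $0<I<\infty$.

\begin{lemma}\label{limit}
We have $1/I_N\to1/I$ in $L^1$. For every real sequence $x_N\to x$, we have $p_N(x_N)\to q(x)/I$ in $L^1$.
\end{lemma}

\begin{proof}
Let $h_x(y):=\log|x-y|$. The function $\log|\cdot|$ is the sum of a Lipschitz function and a Lebesgue integrable one, and $w$ is bounded and integrable. So $x\mapsto h_x$ is continuous from $\R$ to $L^1(w)$, and
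$$\E\,\Big|\beta\sum_{j=2}^Nh_{x_N}(\lambda_j)-N\beta\langle L_N,h_x\rangle\Big|\le N\beta\,\|h_{x_N}-h_x\|+\beta\,\|h_x\|\longrightarrow0 .$$
Proposition \ref{global}, applied to $h_x$, now gives
\begin{equation}\label{qlimit}
q_N(x_N)\longrightarrow q(x)\quad\text{in probability.}
\end{equation}

For fixed $x$, consider $|p_N(x)-q(x)/I_N|=|q_N(x)-q(x)|/I_N$. By \eqref{qlimit} and Lemma \ref{envelope}, it tends to zero in probability and is bounded by the deterministic integrable function $w(x)+Cq(x)$. Since $\int p_N=1$, dominated convergence yields
$$\E\,\Big|1-\frac I{I_N}\Big|\le\int_\R\E\,\Big|p_N(x)-\frac{q(x)}{I_N}\Big|\,\ud x\longrightarrow0 .$$
This is the first claim. With \eqref{qlimit}, it shows that $p_N(x_N)\to q(x)/I$ in probability, and hence in $L^1$ because $p_N\le C$.
\end{proof}

\subsection{The normalizing constant}
Integrating first over $\lambda_1$ in \eqref{model} shows that $\E[1/I_N]=Z_{N-1}(\alpha,\beta)/Z_N(\alpha,\beta)$. After a change of scale, Mehta's integral \cite[Cor.~2.5.9]{AGZ} states that for all $\alpha,\beta>0$ and $n\ge1$,
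$$Z_n(\alpha,\beta)=(2\pi)^{n/2}\,\alpha^{-\frac n2-\frac{\beta n(n-1)}4}\prod_{j=1}^n\frac{\Gamma(1+j\beta/2)}{\Gamma(1+\beta/2)} .$$
Hence, by Lemma \ref{limit},
$$\frac1I=\lim\frac{\alpha^{\frac12+\frac{(N-1)\beta}2}\,\Gamma(1+\beta/2)}{\sqrt{2\pi}\,\Gamma(1+N\beta/2)}=\frac{(\gamma+1)^{\gamma+\frac12}}{\sqrt{2\pi}\,\Gamma(\gamma+1)} .$$
In other words, $q/I$ is the function $\theta$ of \eqref{theta}.

\subsection{Conclusion}
Let $K$ be a bounded interval. Given the other particles, $N(\lambda_1-E)$ has density $t\mapsto N^{-1}p_N(E+t/N)$. For large $N$, Proposition \ref{replace} below therefore gives
$$\dtv(\xi_N|_K,\Pi|_K)\le\int_K\E\,\big|p_N(E+t/N)-\theta(E)\big|\,\ud t+\frac{(\theta(E)|K|)^2}N .$$
The integrand is bounded by $C+\theta(E)$, and it tends to zero for each $t$ by Lemma \ref{limit}. So the distance tends to zero. In particular $\E\,\e^{-\langle\xi_N,f\rangle}\to\E\,\e^{-\langle\Pi,f\rangle}$ for every continuous $f\ge0$ with compact support, which is convergence in distribution. \qed

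\medskip
Remark \ref{density} follows as well. The density $\E\,p_N(x)$ of $\lambda_1$ tends to $\theta(x)$ and is dominated by $w(x)$, so $\langle\mu_\gamma,f\rangle=\lim\E f(\lambda_1)=\int f\theta\,\ud x$ for every bounded Borel function $f$.

\section{Appendix: Poisson approximation by replacement}

\begin{proposition}\label{replace}
Let $(X_1,\ldots,X_N)$ be an exchangeable random vector with a density on $\R^N$, let $\pi$ be the conditional density of $X_1$ given $X_2,\ldots,X_N$, and let $\xi:=\sum_i\delta_{X_i}$. Let $\Pi$ be a Poisson point process with constant intensity $\tau\ge0$, and let $K$ be a bounded interval with $\tau|K|\le N$. Then
$$\dtv(\xi|_K,\Pi|_K)\le\int_K\E\,|N\pi(t)-\tau|\,\ud t+\frac{(\tau|K|)^2}N .$$
\end{proposition}

\begin{proof}
Take i.i.d.\ variables $Y_1,\ldots,Y_N$, independent of the $X_i$, whose density equals $\tau/N$ on $K$. Fix a measurable set $A$ of point configurations in $K$. For $0\le i\le N$, let $F_i$ be the indicator that those of the points $Y_1,\ldots,Y_i,X_{i+1},\ldots,X_N$ that lie in $K$ form a configuration in $A$.

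Fix $i\ge1$ and condition on $(X_j,Y_j)_{j\ne i}$. Then $F_{i-1}=\varphi(X_i)$ and $F_i=\varphi(Y_i)$ for one function $\varphi:\R\to\{0,1\}$, which takes a constant value $c$ outside $K$. Let $\pi_i$ be the conditional density of $X_i$ given $(X_j)_{j\neq i}$. The conditional expectation of $F_{i-1}-F_i$ is
$$\int_K(\varphi(t)-c)\Big(\pi_i(t)-\frac\tau N\Big)\,\ud t ,$$
and $|\varphi-c|\le1$. Summing over $i$ and using exchangeability, we obtain for $\eta:=\sum_i\delta_{Y_i}$
$$\dtv(\xi|_K,\eta|_K)=\sup_A|\E F_0-\E F_N|\le\int_K\E\,|N\pi(t)-\tau|\,\ud t .$$

Finally, $\eta|_K$ and $\Pi|_K$ both consist of a random number of independent uniform points in $K$. With $s:=\tau|K|/N$, this number is a sum of $N$ independent Bernoulli$(s)$ variables for $\eta$, and of $N$ independent Poisson$(s)$ variables for $\Pi$. These two laws are at distance $s(1-\e^{-s})\le s^2$, so $\dtv(\eta|_K,\Pi|_K)\le Ns^2$.
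\end{proof}

\end{document}
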